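\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\qtint}[1]{[#1]_{q,t}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Tes}{\operatorname{Tes}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vhilb}{\widetilde{\operatorname{Hilb}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\title{Generalized Tesler matrices, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tesler matrices, Macdonald polynomials, Pieri rules, partial fractions}

\begin{document}

\begin{abstract}
Wilson proved that a weighted sum over Tesler matrices with arbitrary integer hook sums is a virtual Hilbert series of a power sum symmetric function. We give a short proof of this theorem. A single rational function has normalized Macdonald Pieri coefficients as its partial fraction coefficients, and its expansions at $0$ and at $\infty$ list the possible positive and negative rows of a Tesler matrix. It follows that both sides of Wilson's identity obey the recursion that deletes the first row.
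\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Call an integer vector \emph{admissible} if it is nonzero and its entries are either all nonnegative or all nonpositive. A \emph{Tesler matrix}, in the generalized sense of Wilson \cite{wilson}, is an upper triangular square matrix $U$ whose rows are admissible. Its $i$th \emph{hook sum} is
\begin{align*}
\sum_{j \geq i} U_{i,j} - \sum_{j<i} U_{j,i}.
\end{align*}
For instance, the Tesler matrices with hook sums $(-2,1)$ are
\begin{align*}
\left[\begin{array}{rr} -2 & 0 \\ 0 & 1 \end{array}\right]
\qquad \text{and} \qquad
\left[\begin{array}{rr} 0 & -2 \\ 0 & -1 \end{array}\right].
\end{align*}

Put $M=(1-q)(1-t)$ and $\qtint{k}=(q^k-t^k)/(q-t)$ for $k \in \mathbb{Z}$. An admissible vector $r$ with $s$ nonzero entries has \emph{weight}
\begin{align}
\label{row-weight}
\wt(r) = \begin{cases}
(-M)^{s-1} \prod_{r_j \neq 0} \qtint{r_j} & \text{if } r \geq 0, \\[2pt]
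M^{s-1} \prod_{r_j \neq 0} \qtint{r_j} & \text{if } r \leq 0.
\end{cases}
\end{align}
The weight of a Tesler matrix is the product of the weights of its rows; this is Wilson's weight, with its factors grouped by row. The \emph{Tesler function} $\Tes_{\alpha}(q,t)$ is the total weight of the Tesler matrices with hook sums $\alpha$. The empty matrix gives $\Tes_{()}(q,t)=1$, and the two matrices above give
\begin{align}
\label{example}
\Tes_{(-2,1)}(q,t) = \qtint{-2}\,(1+\qtint{-1}) = \frac{(q+t)(1-qt)}{q^3t^3}.
\end{align}

Haglund \cite{haglund} showed that $\Tes_{1^n}(q,t)$ is the Hilbert series of the diagonal harmonics, and short operator proofs of some of his results appear in \cite{aghrs}. Garsia, Haglund, and Xin \cite{ghx} treated all positive hook sums by constant term methods. The main theorem of \cite{wilson}, restated below as Theorem \ref{thm:main}, expresses $\Tes_{\alpha}(q,t)$ in terms of Macdonald polynomials for every integer vector $\alpha$. We know of no proof in this generality other than Wilson's.

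That proof follows Haglund's and builds a Tesler matrix column by column. It quotes a summation formula for Pieri coefficients and extends it to negative exponents using a symmetry of Macdonald polynomials. A new column can alter every existing row, so the proof must track how products of plethystic expressions change when a cell is added to a partition. This is done by a rewriting procedure, whose output is then matched with Tesler matrices.

We delete the first row instead. Lemma \ref{lemma:row} says that a sum over the ways of adding one cell to a partition equals a sum over all the ways of filling one row. Each row is therefore dealt with in a single step, and the theorem follows by an immediate induction. No rewriting procedure, plethystic addition formula, or symmetry of Macdonald polynomials is needed, and we prove the summation formula that we use. The argument also explains the definition of a Tesler matrix. The two signs of a row correspond to the two expansions of a rational function, and the zero row is absent because the function equals $1$ at both $0$ and $\infty$.

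Several of the ingredients have appeared before. Lemma \ref{lemma:fractions} is a form of the corner weight description of Pieri coefficients, developed in \cite{garsia-tesler, ghxz}. The function $\zeta$ used below also appears in \cite{gorsky-negut, ghsr}, where iterated contour integrals relate sums over tableaux to differently weighted sums over nonnegative Tesler matrices. Comparing expansions at $0$ and $\infty$ is a standard device in the $K$-theory of Hilbert schemes \cite{ft, sv}. Wilson himself uses chains of partitions, and deletes first rows with sum $1$ or $2$, in his applications \cite[Section 4]{wilson}. Our contribution is to identify a whole row, of either sign, with one Pieri step, and to base the proof on that identification.

In Section \ref{sec:background} we state the classical formulas that we assume. Section \ref{sec:hilbert} contains the theorem and its proof, and Section \ref{sec:future} lists two questions.

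\section{Background}
\label{sec:background}

We work with symmetric functions over $\mathbb{Q}(q,t)$. As usual, $e_n$ and $p_n$ are the elementary and power sum symmetric functions, $\Ht_{\mu}$ is the modified Macdonald polynomial, and $e_1^{\perp}$ is the Hall adjoint of multiplication by $e_1$. We write $[n]_q = 1+q+\ldots+q^{n-1}$, and $|r|$ for the sum of the entries of a vector $r$.

A partition $\mu$ is identified with the set of cells $(i,j) \in \mathbb{N}^2$ satisfying $0 \leq i < \mu_{j+1}$, drawn in French notation. The \emph{weight} of any cell $c=(i,j) \in \mathbb{N}^2$ is $\chi(c)=q^it^j$. For $c \in \mu$, the arm $a$ and the leg $\ell$ count the cells of $\mu$ strictly to the right of $c$ in its row and strictly above $c$ in its column. For nonempty $\mu$, set
\begin{gather*}
B_{\mu} = \sum_{c \in \mu} \chi(c), \qquad
\Pi_{\mu} = \prod_{c \in \mu,\ c \neq (0,0)} (1-\chi(c)), \\
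w_{\mu} = \prod_{c \in \mu} (q^{a}-t^{\ell+1})(t^{\ell}-q^{a+1}), \qquad
A_{\mu} = \frac{M\Pi_{\mu}}{w_{\mu}}.
\end{gather*}
In particular $A_{(1)}=1$.

We write $\nu \rightarrow \mu$ or $\mu \leftarrow \nu$ when $\mu$ is $\nu$ with one cell added. In this situation $T=T_{\mu/\nu}$ denotes the weight of the added cell, and $\cR$ and $\cC$ denote the sets of cells of $\nu$ in its row and in its column. In sums and products over $\cR$ and $\cC$, arms and legs are always measured in $\nu$.

The proof assumes two facts about Macdonald polynomials. The first is Macdonald's Pieri rule \cite[Chapter VI, Section 6]{macdonald}, in the form recorded in \cite[(I.13), (I.14)]{bbght} (where arms and legs are measured in $\mu$):
\begin{align}
\label{pieri}
e_1^{\perp} \Ht_{\mu} = \sum_{\nu \rightarrow \mu} c_{\mu,\nu} \Ht_{\nu}, \qquad
c_{\mu,\nu} = \prod_{\cR} \frac{t^{\ell}-q^{a+2}}{t^{\ell}-q^{a+1}} \prod_{\cC} \frac{q^{a}-t^{\ell+2}}{q^{a}-t^{\ell+1}}.
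\end{align}
The second is the pair of standard expansions
\begin{align}
\label{expansions}
\frac{(-1)^{n-1}}{[n]_q[n]_t}\, p_n = \sum_{\mu \vdash n} A_{\mu} \Ht_{\mu}, \qquad
e_n = \sum_{\mu \vdash n} A_{\mu} B_{\mu} \Ht_{\mu},
\end{align}
which come from Macdonald's Cauchy identity \cite{garsia-haiman, macdonald} and are assumed in \cite{wilson} as well. The expansion of $e_n$ is needed only for Corollary \ref{cor:e}.

For nonempty $\nu$, we normalize the Pieri coefficients by setting $\pi_{\mu,\nu} = c_{\mu,\nu}A_{\mu}/A_{\nu}$. Passing from $\nu$ to $\mu$ multiplies $\Pi_{\nu}$ by $1-T$. In $w_{\nu}$, it adds $1$ to the arms in $\cR$ and to the legs in $\cC$, and it brings in a factor $M$ for the new cell. Half of the changed factors cancel against \eqref{pieri}, leaving
\begin{align}
\label{pi}
\pi_{\mu,\nu} = \frac{1-T}{M} \prod_{\cR} \frac{q^{a}-t^{\ell+1}}{q^{a+1}-t^{\ell+1}} \prod_{\cC} \frac{t^{\ell}-q^{a+1}}{t^{\ell+1}-q^{a+1}}.
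\end{align}

\section{Virtual Hilbert series}
\label{sec:hilbert}

\subsection{Definitions and statement of the theorem}

For $\mu \vdash n$ and $\alpha \in \mathbb{Z}^{n-1}$, Wilson defines $F^{\alpha}_{\mu}$ by $F^{()}_{(1)}=1$ and
\begin{align}
\label{F}
F^{\alpha}_{\mu} = \sum_{\nu \rightarrow \mu} c_{\mu,\nu}\, T^{\alpha_1} F_{\nu}^{(\alpha_2,\ldots,\alpha_{n-1})}.
\end{align}
The \emph{virtual Hilbert series} $\vhilb_{\alpha}$ is the linear functional on symmetric functions of degree $n$ with $\vhilb_{\alpha} \Ht_{\mu} = F^{\alpha}_{\mu}$.

\begin{thm}[{\cite[Theorem 3.1]{wilson}}]
\label{thm:main}
Let $n \geq 1$ and $\alpha \in \mathbb{Z}^{n-1}$. Then
\begin{align*}
\Tes_{\alpha}(q,t) = \frac{(-1)^{n-1}}{[n]_q[n]_t}\, \vhilb_{\alpha}\, p_n.
\end{align*}
\end{thm}

\begin{cor}[{\cite[Corollary 3.1]{wilson}}]
\label{cor:e}
Under the same hypotheses, $\Tes_{(1,\alpha)}(q,t) = \vhilb_{\alpha}\, e_n$.
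\end{cor}

\subsection{Proof of Theorem \ref{thm:main}}

The proof rests on the rational function
\begin{align}
\label{zeta}
\zeta(u) = \frac{(1-u)(1-qtu)}{(1-qu)(1-tu)} = 1 - \frac{M}{q-t}\left(\frac{1}{1-qu}-\frac{1}{1-tu}\right).
\end{align}
The first lemma extends this partial fraction decomposition from one cell to any partition.

\begin{lemma}
\label{lemma:fractions}
For every nonempty partition $\nu$,
\begin{align*}
\prod_{c \in \nu} \zeta(\chi(c)u) = 1 - M \sum_{\mu \leftarrow \nu} \frac{\pi_{\mu,\nu}}{1-Tu}.
\end{align*}
\end{lemma}

\begin{proof}
Call the left side $Z(u)$. For a polynomial $P=\sum_x m_x x \in \mathbb{Z}[q,t]$, written as a sum over monomials $x$, put $\Omega[P]=\prod_x (1-xu)^{-m_x}$. Then $\Omega$ turns sums into products and $\zeta(xu)=\Omega[-Mx]$, so
\begin{align*}
Z(u) = (1-u)\,\Omega[1-MB_{\nu}].
\end{align*}
The weights of all the cells of $\mathbb{N}^2$ add up to the power series $1/M$. Hence $1-MB_{\nu}$ is $M$ times the total weight of the complement of $\nu$. A quadrant, a horizontal ray, and a vertical ray that start at a cell of weight $y$ contribute $y$, $(1-t)y$, and $(1-q)y$, respectively.

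To find the poles of $Z$, cut the complement into horizontal rays:
\begin{align*}
1-MB_{\nu} = (1-t)\sum_{j \geq 0} q^{\nu_{j+1}}t^j = q^{\nu_1} + \sum_{j \geq 1} (q^{\nu_{j+1}}-q^{\nu_j})\,t^j.
\end{align*}
The monomials with positive coefficient are the weights $T$ of the cells that can be added to $\nu$, and each has coefficient $1$. So the poles of $Z$ are simple and lie among the points $1/T$. Since $Z(\infty)=1$, we get $Z(u)=1+\sum_{\mu \leftarrow \nu} \rho_{\mu}/(1-Tu)$, where $\rho_{\mu}$ is the value of $(1-Tu)Z(u)$ at $u=1/T$.

To find $\rho_{\mu}$, cut the complement into the quadrant that starts at the added cell, a vertical ray above each cell of $\cR$, and a horizontal ray to the right of each cell of $\cC$, as in Figure \ref{fig:cut}. This gives
\begin{align*}
1-MB_{\nu} = T + (1-q)\sum_{\cR} Tq^{-a-1}t^{\ell+1} + (1-t)\sum_{\cC} Tq^{a+1}t^{-\ell-1},
\end{align*}
and therefore
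\begin{align*}
\rho_{\mu} = \left(1-\frac{1}{T}\right) \prod_{\cR} \frac{1-q^{-a}t^{\ell+1}}{1-q^{-a-1}t^{\ell+1}} \prod_{\cC} \frac{1-q^{a+1}t^{-\ell}}{1-q^{a+1}t^{-\ell-1}}.
\end{align*}
Each factor over $\cR$ is $q$ times the corresponding factor in \eqref{pi}, and each factor over $\cC$ is $t$ times the corresponding factor. As $q^{|\cR|}t^{|\cC|}=T$, we conclude that $\rho_{\mu}=-M\pi_{\mu,\nu}$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (2,2) rectangle (7.5,7);
\draw (0,0) grid (5,1);
\draw (0,1) grid (4,2);
\draw (0,2) grid (2,4);
\draw (0,4) grid (1,5);
\draw[dashed] (2,2) rectangle (3,3);
\node at (2.5,2.5) {$T$};
\node at (0.5,2.5) {$\cR$};
\node at (1.5,2.5) {$\cR$};
\node at (2.5,0.5) {$\cC$};
\node at (2.5,1.5) {$\cC$};
\draw[->,thick] (0.5,5.3) -- (0.5,7);
\draw[->,thick] (1.5,4.3) -- (1.5,7);
\draw[->,thick] (5.3,0.5) -- (7.5,0.5);
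\draw[->,thick] (4.3,1.5) -- (7.5,1.5);
\end{tikzpicture}
\end{center}
\caption{The complement of $\nu=(5,4,2,2,1)$, cut into a quadrant and four rays.}
\label{fig:cut}
\end{figure}

\begin{lemma}
\label{lemma:row}
Let $\nu \vdash m$ with $m \geq 1$, and let $y_1,\ldots,y_m$ be the weights of its cells, in any order. For every $k \in \mathbb{Z}$,
\begin{align*}
\sum_{\mu \leftarrow \nu} \pi_{\mu,\nu}\, T^k = \sum_{|r|=k} \wt(r)\, y_1^{r_1} \cdots y_m^{r_m},
\end{align*}
where $r$ runs over admissible vectors in $\mathbb{Z}^m$.
\end{lemma}

\begin{proof}
Call the left side $S_k$. The fraction $1/(1-yu)$ expands as $\sum_{k \geq 0} y^ku^k$ at $u=0$ and as $-\sum_{k<0} y^ku^k$ at $u=\infty$. By \eqref{zeta}, the two expansions of $\zeta(u)$ are thus
\begin{align*}
1-M\sum_{k>0} \qtint{k}\, u^k \qquad \text{and} \qquad 1+M\sum_{k<0} \qtint{k}\, u^k.
\end{align*}
Now expand both sides of Lemma \ref{lemma:fractions}, first at $0$ and then at $\infty$. By \eqref{row-weight}, the results are
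\begin{align*}
1-M\sum_{r \geq 0,\ r \neq 0} \wt(r)\, y_1^{r_1} \cdots y_m^{r_m}\, u^{|r|} &= 1-M\sum_{k \geq 0} S_k u^k, \\
1+M\sum_{r \leq 0,\ r \neq 0} \wt(r)\, y_1^{r_1} \cdots y_m^{r_m}\, u^{|r|} &= 1+M\sum_{k<0} S_k u^k.
\end{align*}
Comparing coefficients of $u^k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{expansions}, the right side of the theorem is $G_{\alpha} = \sum_{\mu \vdash n} A_{\mu}F^{\alpha}_{\mu}$. Unwinding \eqref{F} and using $A_{(1)}=1$, we obtain
\begin{align}
\label{chains}
G_{\alpha} = \sum_{\mu^1 \leftarrow \mu^2 \leftarrow \cdots \leftarrow \mu^n=(1)}\ \prod_{i=1}^{n-1} \pi_{\mu^i,\mu^{i+1}}\, x_i^{\alpha_i}, \qquad x_i = T_{\mu^i/\mu^{i+1}}.
\end{align}
For $n=1$ this is $1=\Tes_{()}(q,t)$.

For $n \geq 2$, fix $\mu^2,\ldots,\mu^n$ and sum over $\mu^1$. The cells of $\mu^2$ have weights $1,x_2,\ldots,x_{n-1}$, so Lemma \ref{lemma:row} gives
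\begin{align*}
\sum_{\mu^1 \leftarrow \mu^2} \pi_{\mu^1,\mu^2}\, x_1^{\alpha_1} = \sum_{|r|=\alpha_1} \wt(r)\, x_2^{r_2} \cdots x_{n-1}^{r_{n-1}},
\end{align*}
with $r \in \mathbb{Z}^{n-1}$ admissible. Substituting this in \eqref{chains} yields
\begin{align}
\label{recursion}
G_{\alpha} = \sum_{|r|=\alpha_1} \wt(r)\, G_{(\alpha_2+r_2,\ldots,\alpha_{n-1}+r_{n-1})}.
\end{align}

On the other hand, the first row of a Tesler matrix with hook sums $\alpha$ is an admissible $r \in \mathbb{Z}^{n-1}$ with $|r|=\alpha_1$. For each such $r$, deleting the first row and column is a bijection onto the Tesler matrices with hook sums $(\alpha_2+r_2,\ldots,\alpha_{n-1}+r_{n-1})$, and it divides the weight by $\wt(r)$. So $\Tes_{\alpha}(q,t)$ also satisfies \eqref{recursion}, and the theorem follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:e}]
The admissible vectors with sum $1$ are the unit vectors, each of weight $1$. The sum in Lemma \ref{lemma:row} for $k=1$ is therefore $B_{\nu}$. By the theorem, \eqref{F}, and \eqref{expansions},
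\[
\Tes_{(1,\alpha)}(q,t) = \sum_{\nu \vdash n} A_{\nu}F^{\alpha}_{\nu} \sum_{\mu \leftarrow \nu} \pi_{\mu,\nu}\,T = \sum_{\nu \vdash n} A_{\nu}B_{\nu}F^{\alpha}_{\nu} = \vhilb_{\alpha}\, e_n. \qedhere
\]
\end{proof}

As an illustration, take $\alpha=(-2,1)$. Formula \eqref{pi} gives $\pi_{(2),(1)}=1/(q-t)$ and $\pi_{(3),(2)}=-\pi_{(2,1),(2)}=(1+q)/(q^2-t)$. For $\nu=(2)$ and $k=-2$, Lemma \ref{lemma:row} reads
\begin{align*}
\frac{1+q}{q^2-t}\,(q^{-4}-t^{-2}) = \qtint{-2} + M\qtint{-1}^2\, q^{-1} + \qtint{-2}\, q^{-2}.
\end{align*}
The terms on the right come from the rows $(-2,0)$, $(-1,-1)$, and $(0,-2)$, and both sides equal $-(1+q)(q^2+t)/(q^4t^2)$. The case $\nu=(1,1)$ is the same with $q$ and $t$ exchanged. Hence \eqref{chains} becomes
\begin{align*}
G_{(-2,1)} = -\frac{(1+q)(q^2+t)}{(q-t)\,q^3t^2} + \frac{(1+t)(t^2+q)}{(q-t)\,q^2t^3} = \frac{(q+t)(1-qt)}{q^3t^3},
\end{align*}
in agreement with \eqref{example}.

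\section{Future work}
\label{sec:future}

The proof removes one cell at a time, as suits a Hilbert series. To extract other monomial coefficients of a symmetric function, one must skew by complete homogeneous functions of higher degree, which removes several cells at once. It is natural to ask for a version of Lemma \ref{lemma:row} in which such a step corresponds to a block of rows.

The product formula \eqref{pieri} enters only through the computation of $\rho_{\mu}$ in Lemma \ref{lemma:fractions}. We do not know an equally short proof of that lemma that starts directly from a defining property of the Macdonald polynomials.

\end{document}
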